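\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}

\title[The Koszul Property for Generic Lines]{A Short Proof of the Koszul Property for Generic Lines in Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
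\subjclass[2020]{Primary: 13D02, 16S37, 14N20}
\keywords{Koszul filtrations, generic lines, general linear position, subspace arrangements}

\begin{document}

\begin{abstract}
Rice proved that the coordinate ring of $m$ generic lines in $\PP^n$ has a Koszul filtration when $m$ is even and $m+1\leq n$, and when $m$ is odd and $m+2\leq n$. We give a short, elementary proof that treats both cases at once and uses no Hilbert functions. The lines are divided into two halves, and the filtration consists of all ideals generated by linear forms that contain, or are contained in, the ideal of one half. The proof only requires the lines to be in general linear position, and we show that under this weaker hypothesis the bounds cannot be improved.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=S/J$, where $J$ is a homogeneous ideal of $S=\C[x_0,\ldots,x_n]$. The ring $R$ is called \textit{Koszul} when its residue field has a linear free resolution over $R$, a notion that goes back to Priddy \cite{Pr}. For coordinate rings of finite sets of points there are two basic results.

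\begin{thm}[Kempf, {\cite[Theorem 1]{K}}]\label{thm:kempf}
Any set of at most $2n$ points in general linear position in $\PP^n$ has a Koszul coordinate ring.
\end{thm}

\begin{thm}[Conca, Trung, Valla, {\cite[Theorem 4.1]{CTV}}]
A generic set of $p$ points in $\PP^n$ has a Koszul coordinate ring exactly when $p\leq 1+n+\frac{n^2}{4}$.
\end{thm}

In 2022, Rice took up the same question for lines. His main result is the following.

\begin{thm}[Rice, {\cite[Theorem 4.3]{R}}]\label{thm:rice}
Let $R$ be the coordinate ring of a generic collection of $m\geq 2$ lines in $\PP^n$. Suppose that
\begin{enumerate}[label=(\alph*)]
\item $m$ is even and $m+1\leq n$, or
\item $m$ is odd and $m+2\leq n$.
\end{enumerate}
Then $R$ has a Koszul filtration, and so $R$ is Koszul.
\end{thm}

The proof in \cite{R}, which is the only earlier one we know of, starts from the Hartshorne--Hirschowitz theorem on the Hilbert function of generic lines \cite{HH}. It then lists a filtration generator by generator and identifies the colon ideals in six claims, by comparing Hilbert series. These computations are written out for (a) and have to be redone for (b).

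Our purpose is to give a simpler proof. We use a larger filtration, defined by an inclusion instead of a list. As a result we never have to match a colon ideal with a prescribed one, and we only have to see that it is generated by linear forms. Section \ref{section:background} contains the definitions, and Section \ref{section:properties} contains two short lemmas. In Section \ref{section:filtration}, we deduce

\begin{customthm}{\ref{thm:main}}
Let $R$ be the coordinate ring of $m\geq 2$ lines in general linear position in $\PP^n$, for instance of a generic collection. If $m$ is even and $m+1\leq n$, or if $m$ is odd and $m+2\leq n$, then $R$ has a Koszul filtration, and so $R$ is Koszul.
\end{customthm}

The only result quoted in the proof is that a ring with a Koszul filtration is Koszul. In Section \ref{section:negative}, we show that for $n\geq 3$ the statement about general linear position fails for every larger $m$. Section \ref{section:examples} gives two examples, one of which recovers Theorem \ref{thm:kempf}. These last two sections are not needed for the proof.

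Two ingredients come from earlier work. The first is the division of the collection into two halves, which is also Rice's starting point. For points, the precise condition that we place on the halves appears in Polishchuk \cite[Corollary 0.2]{Po}, who notes that his corollary can also be proved by the methods of \cite{CTV}. Theorem \ref{thm:filtration} extends that corollary to subspaces of any dimension. The second ingredient is Lemma \ref{lem:independent}(c). It is a special case of Conca's result that fiber products of universally Koszul algebras are universally Koszul \cite{C}, and we include a direct proof. The idea of admitting arbitrary ideals generated by linear forms into a filtration is also taken from \cite{C}.

\section{Background}\label{section:background}

All rings are standard graded $\C$-algebras and all ideals are homogeneous. We write $\mm_R$ for the ideal of $R$ generated by $R_1$. We call an ideal \textit{linear} if it is generated by linear forms, and we count the zero ideal as linear.

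\begin{dfn}[\cite{CTV}]\label{dfn:filtration}
A \textit{Koszul filtration} of $R$ is a family $\cF$ of ideals such that
\begin{enumerate}[label=(\alph*)]
\item all members of $\cF$ are linear;
\item $0\in\cF$ and $\mm_R\in\cF$;
\item each nonzero $N\in\cF$ contains an ideal $N'\in\cF$ for which $N/N'$ is cyclic and $N':N\in\cF$.
\end{enumerate}
\end{dfn}

\begin{prop}[{\cite[Proposition 1.2]{CTV}}]\label{prop:ctv}
A ring that has a Koszul filtration is Koszul.
\end{prop}

By a \textit{collection} we mean a finite nonempty set of nonempty linear subspaces of $\PP^n$. Its \textit{coordinate ring} is $S/J$, where $J$ is the ideal of their union. In particular, the coordinate ring of a single subspace is a polynomial ring.

\begin{dfn}
A collection is \textit{independent} if the sum of the corresponding vector subspaces of $\C^{n+1}$ is direct. A collection of lines is in \textit{general linear position} if, for every $s$, the span of any $s$ of them has dimension $\min\{2s-1,n\}$. It is \textit{generic} if each line can be cut out by $n-1$ linear forms in such a way that all the coefficients, taken together, are algebraically independent over $\mathbb{Q}$.
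\end{dfn}

Genericity enters only through the following standard fact.

\begin{rmk}\label{rmk:generic}
Generic lines are in general linear position. To see this, let $M_1,\ldots,M_s$ be the coefficient matrices of $s$ lines. The solutions of the linear system
\[ M_1v_1=0,\quad\ldots,\quad M_sv_s=0,\quad v_1+\cdots+v_s=0 \qquad (v_i\in\C^{n+1}) \]
form a space of dimension $2s-\dim\sum_i\ker M_i$. The minors of the system are integer polynomials in the entries of the $M_i$, so its rank is largest when these entries are algebraically independent. Thus the span of $s$ generic lines has the largest dimension possible for $s$ lines. This dimension is $\min\{2s-1,n\}$, as one sees from coordinate lines.
\end{rmk}

\section{Properties of Independent Collections}\label{section:properties}

In the coordinate ring of an independent collection, one can compute on each subspace separately.

\begin{lem}\label{lem:independent}
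Let $T$ be the coordinate ring of an independent collection $\{L_1,\ldots,L_s\}$ and $N$ a linear ideal of $T$. Let $P_i$ be the coordinate ring of $L_i$ and $NP_i$ the image of $N$ in $P_i$.
\begin{enumerate}[label=(\alph*)]
\item Restriction to the $L_i$ identifies $\mm_T$ with $\mm_{P_1}\oplus\cdots\oplus\mm_{P_s}$, where multiplication is componentwise.
\item For $d\geq 2$ we have $N_d=\bigoplus_i (NP_i)_d$.
\item If $x\in T_1$ and $x\notin N$, then $N:x$ is linear.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The restriction map is injective by the definition of $T$. It is surjective in degree one, since a linear form can be prescribed arbitrarily on each summand of a direct sum. It is then surjective in all positive degrees, since each $\mm_{P_i}$ is spanned by products of linear forms.

(b) As $d-1\geq 1$, part (a) gives
\[ N_d=N_1T_{d-1}=\bigoplus_i N_1(P_i)_{d-1}=\bigoplus_i (NP_i)_d. \]

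(c) We have $N:x\subseteq\mm_T$ because $x\notin N$. By (b), a form $f$ of positive degree lies in $N:x$ if and only if $f|_{L_i}\,x|_{L_i}\in NP_i$ for all $i$. Each $NP_i$ is prime, being a linear ideal of a polynomial ring. Therefore
\begin{equation}\label{eq:colon}
N:x=\bigoplus_i Q_i,\qquad\text{where}\quad
Q_i=\begin{cases}\mm_{P_i}&\text{if } x|_{L_i}\in NP_i,\\ NP_i&\text{otherwise.}\end{cases}
\end{equation}
Each $Q_i$ is generated by linear forms of $P_i$, and by (a) these are linear forms of $T$.
\end{proof}

\begin{lem}\label{lem:linear}
Let $\cA$ and $\cB$ be collections such that $\cB$ is independent and no member of $\cB$ meets the span of $\cA$. Let $R$ be the coordinate ring of $\cA\cup\cB$. Then the ideal $I\subseteq R$ of $\cA$ is linear.
\end{lem}

\begin{proof}
Let $K\subseteq R$ be the ideal of $\cB$, so that $I\cap K=0$, and let $N$ be the ideal generated by $I_1$. If $L\in\cB$, then $L$ is disjoint from the span of $\cA$, so every linear form on $L$ is the restriction of an element of $I_1$. By Lemma \ref{lem:independent}(b), the image of $N$ in $R/K$ therefore contains every form of degree $d\geq 2$. So any $f\in I_d$ with $d\geq 2$ can be written as $f=g+h$ with $g\in N$ and $h\in K$. Then $h=f-g\in I\cap K=0$, and hence $f\in N$.
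\end{proof}

\section{A Koszul Filtration from Two Halves}\label{section:filtration}

\begin{thm}\label{thm:filtration}
Let $\cA$ and $\cB$ be independent collections in $\PP^n$ such that no member of either one meets the span of the other. Let $R$ be the coordinate ring of $\cA\cup\cB$, and let $I,K\subseteq R$ be the ideals of $\cA$ and $\cB$. Then
\[ \cF=\{\,N \text{ a linear ideal of } R \mid N\subseteq I,\ \ N\supseteq I,\ \ N\subseteq K,\ \text{ or }\ N\supseteq K\,\} \]
is a Koszul filtration of $R$.
\end{thm}

\begin{proof}
We have $I\cap K=0$, and both $I$ and $K$ are linear by Lemma \ref{lem:linear}. We first observe:
\begin{itemize}
\item[$(*)$] If a linear ideal $H$ contains $I$ or $K$, and $x\in R_1\setminus H$, then $H:x\in\cF$.
\end{itemize}
Indeed, say $H\supseteq I$, and let $\overline{x}$ be the image of $x$ in $R/I$. Then $H:x$ contains $I$, and $(H:x)/I=(H/I):\overline{x}$ is linear by Lemma \ref{lem:independent}(c). Since $I$ is linear, so is $H:x$.

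Conditions (a) and (b) of Definition \ref{dfn:filtration} are clear. For (c), take a nonzero $N\in\cF$. By symmetry we may assume that $N\supsetneq I$ or $N\subseteq I$. Choose a subspace of codimension one in $N_1$. If $N\supsetneq I$, then $N_1\supsetneq I_1$, and we choose this subspace to contain $I_1$. Let $N'$ be the ideal that it generates and pick $x\in N_1\setminus N'$. Then $N/N'$ is generated by $x$, and $N':N=N':x$.

If $N\supsetneq I$, then $N'\supseteq I$. So $N'\in\cF$, and $N':x\in\cF$ by $(*)$.

If $N\subseteq I$, then $N'\subseteq I$, so again $N'\in\cF$. Moreover
\begin{equation}\label{eq:switch}
N':x=(N'+K):x,
\end{equation}
for if $fx=g+h$ with $g\in N'$ and $h\in K$, then $h=fx-g\in I\cap K=0$. In particular $x\notin N'+K$, and $(*)$ with $H=N'+K$ gives $N':x\in\cF$.
\end{proof}

We can now prove Rice's theorem in the stronger form stated in the introduction.

\begin{thm}\label{thm:main}
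Let $R$ be the coordinate ring of $m\geq 2$ lines in general linear position in $\PP^n$, for instance of a generic collection. If $m$ is even and $m+1\leq n$, or if $m$ is odd and $m+2\leq n$, then $R$ has a Koszul filtration, and so $R$ is Koszul.
\end{thm}

\begin{proof}
Generic collections are covered by Remark \ref{rmk:generic}. Put $k=\lceil m/2\rceil$. For either parity, the hypothesis says that $2(k+1)\leq n+1$, so any $k+1$ or fewer of the lines are independent. Divide the lines into collections $\cA$ and $\cB$ of sizes $k$ and $m-k\leq k$. Each of them is independent and stays so when one line of the other is added. Thus no line of either meets the span of the other. Now apply Theorem \ref{thm:filtration} and Proposition \ref{prop:ctv}.
\end{proof}

\section{An Obstruction for Larger Collections}\label{section:negative}

The two numerical hypotheses of Theorem \ref{thm:main} can be combined as $m\leq 2\lfloor\frac{n-1}{2}\rfloor$. Points on a rational normal curve give the classical example showing that Kempf's bound is sharp. For lines we use the rulings of a rational normal scroll.

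\begin{prop}\label{prop:sharp}
If $n\geq 3$ and $m>2\lfloor\frac{n-1}{2}\rfloor$, then there are $m$ lines in general linear position in $\PP^n$ whose coordinate ring is not Koszul.
\end{prop}

\begin{proof}
Put $a=\lfloor\frac{n-1}{2}\rfloor\geq 1$ and $b=n-1-a$, so that $b\in\{a,a+1\}$. For $t\in\C$, let $L_t$ be the line spanned by the vectors
\[ u(t)=(1,t,\ldots,t^a,0,\ldots,0)\quad\text{and}\quad v(t)=(0,\ldots,0,1,t,\ldots,t^b) \]
of $\C^{n+1}=\C^{a+1}\oplus\C^{b+1}$. By the Vandermonde determinant, the vectors belonging to $s$ distinct values of $t$ span a space of dimension
\[ \min\{s,a+1\}+\min\{s,b+1\}=\min\{2s,n+1\}. \]
So the lines $L_t$ are pairwise disjoint, and $\cM=\{L_1,\ldots,L_m\}$ is in general linear position.

Let $f$ be a form of degree at most two that vanishes on $\cM$. The polynomial $f(u(t))$ has degree at most $2a$ and has $m>2a$ roots, so it is zero. Hence $f$ vanishes at $u(0)$, which lies on no line of $\cM$. It follows that the ideal of $\cM$ is not generated in degrees at most two. Generation in these degrees is necessary for the Koszul property \cite[Section 2]{CDR}.
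\end{proof}

For $n=4$ and $m=3$, this agrees with the exceptional case in \cite[Proposition 5.3]{R}. The proposition makes no claim about generic lines, which can be Koszul beyond this range. Five generic lines in $\PP^6$ are an example \cite[Section 4]{R}.

\section{Examples}\label{section:examples}

We close by illustrating the filtration and its scope.

\begin{eg}
Take four lines in general linear position in $\PP^5$, with $\cA=\{L_1,L_2\}$ and $\cB=\{L_3,L_4\}$. The span of $\cA$ is cut out by two linear forms $x$ and $y$, so $I=(x,y)$. These forms restrict to coordinates on each of $L_3$ and $L_4$. By Equations \eqref{eq:colon} and \eqref{eq:switch}, we have $0:x=K$, while $(x):y$ is the ideal of the two points in which the hyperplane $x=0$ meets $L_3$ and $L_4$. In this way the colon ideals of the flag $0\subset(x)\subset I$, which lies below $I$, all lie above $K$.
\end{eg}

\begin{eg}
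Theorem \ref{thm:filtration} places no restriction on the dimensions of the subspaces, and its proof works over any field. As in the proof of Theorem \ref{thm:main}, it gives a Koszul filtration for every collection of $m\geq 2$ subspaces in which any $\lceil m/2\rceil+1$ members are independent. This applies to $m$ general $r$-planes in $\PP^n$ whenever
\[ (r+1)\left(\left\lceil \tfrac m2\right\rceil+1\right)\leq n+1. \]
It also applies to $m\leq 2n$ points in general linear position, which gives Theorem \ref{thm:kempf}.
\end{eg}

\end{document}
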